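\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\Lambda}
\newcommand{\A}{\mathsf{A}_2}

\begin{document}

\title[Maximal Theta Functions via Cauchy--Schwarz]{Maximal Theta Functions\\ via the Cauchy--Schwarz Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We give a short proof of the theorem of B\'etermin and Faulhuber that, at every scale, the hexagonal lattice uniquely maximizes the centered and the alternating lattice theta function. The Cauchy--Schwarz inequality bounds the alternating theta function of a lattice by the geometric mean of those of two rhombic lattices. For rhombic lattices the variables separate, and a one-dimensional convexity lemma, which we also prove, completes the argument. No series is truncated or evaluated numerically. The result extends from reduced bases to all bases enclosing an angle between $60$ and $120$ degrees.
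\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}\label{sec_intro}

Sums of Gaussians over lattices occur as heat kernels of flat tori, as energies of crystals \cite{Bet16}, as bounds of Gabor frames \cite{FauSte17} and in the theory of sphere packings \cite{ConSlo98}. In each of these settings one looks for a lattice which is extremal for all widths of the Gaussian at once. For energy minimization, this is the universal optimality of Cohn and Kumar \cite{CohKum07}, established for $\mathsf{E}_8$ and the Leech lattice in \cite{CKMRV22}.

In the plane, Montgomery \cite{Mon88} proved that the hexagonal lattice $\A$ has the smallest theta function among lattices of volume 1. For general planar configurations we refer to the recent preprints \cite{OpenAI26, FauPet26}. B\'etermin and Faulhuber \cite{BetFau23} found that $\A$ turns into a maximizer if the lattice is shifted by the center of its cell, or if its points carry alternating charges. Their theorem is the subject of this work.

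For $x \in \R$ and $y>0$, let $\L$ be the lattice with basis $v_1 = y^{-1/2}(1,0)$, $v_2 = y^{-1/2}(x,y)$. It has volume 1 and quadratic form
\[
	q(k,l) = |kv_1+lv_2|^2 = \tfrac{1}{y}\left(k^2+2xkl+(x^2+y^2)l^2\right).
\]
For $\alpha>0$, its \textit{centered} and \textit{alternating theta functions} are
\[
	\theta^c_\L(\alpha) = \sum_{k,l\in\Z} e^{-\pi\alpha\, q\left(k+\frac12,\,l+\frac12\right)}
	\qquad\text{and}\qquad
	\theta^\pm_\L(\alpha) = \sum_{k,l\in\Z} (-1)^{k+l} e^{-\pi\alpha\, q(k,l)}.
\]
Both depend on the basis, which we regard as part of $\L$. In \cite{BetFau23} the basis is Minkowski reduced, that is, $(x,y)$ lies in
\[
	D = \{(x,y) \mid y>0,\ |x|\le\tfrac12,\ x^2+y^2\ge 1\}.
\]
Up to rotation, every lattice of volume 1 arises from a point of $D$, and $\A$ arises from exactly the two points $(\pm\frac12,\frac{\sqrt3}{2})$ of $D$; see \cite[Chap.~VII]{Ser73}. Our proof works in the larger set
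\[
	\Sigma = \{(x,y) \mid y>0,\ y\ge\sqrt3\,|x|\} \supset D,
\]
the sector in which the angle between $v_1$ and $v_2$ belongs to $[\frac\pi3,\frac{2\pi}3]$.

\begin{theorem}[Main Result]\label{thm_main}
	Let $\alpha>0$ and let $\L$ have parameters $(x,y)\in\Sigma$. Then
	\[
		\theta^c_\L(\alpha)\le\theta^c_{\A}(\alpha)
		\qquad\text{and}\qquad
		\theta^\pm_\L(\alpha)\le\theta^\pm_{\A}(\alpha).
	\]
	In either inequality, equality holds if and only if $(x,y)=(\pm\frac12,\frac{\sqrt3}{2})$.
\end{theorem}

Restricted to $D$, this is \cite[Thm.~1.1]{BetFau23}, including the uniqueness of the maximizer. As in that article, the result passes from Gaussians to the Madelung-like energy and the centered energy of a potential $f$,
\[
	E^\pm_f[\L] = \sum_{(k,l)\ne(0,0)}(-1)^{k+l} f(q(k,l))
	\qquad\text{and}\qquad
	E^c_f[\L] = \sum_{k,l\in\Z} f\left(q(k+\tfrac12,l+\tfrac12)\right).
\]

\begin{corollary}[Universal optimality among lattices]\label{cor_cm}
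	Let $f\not\equiv0$ be completely monotone on $(0,\infty)$, with $f(u)=O(u^{-1-\varepsilon})$ as $u\to\infty$ for some $\varepsilon>0$. If $\L$ has parameters $(x,y)\in\Sigma$, then
	\[
		E^c_f[\L]\le E^c_f[\A]
		\qquad\text{and}\qquad
		E^\pm_f[\L]\le E^\pm_f[\A]<0,
	\]
	with the same cases of equality as in Theorem \ref{thm_main}.
\end{corollary}

The proof in \cite{BetFau23} follows Montgomery's strategy. Its main part shows that both functions increase with $x\in(0,\frac12)$. This takes two lemmas of Montgomery, two analogues of them for the Jacobi theta-2 function, and numerical bounds on the tails of series in four cases. The line $x=\frac12$ is then treated with a result of Faulhuber and Steinerberger \cite{FauSte17}. Estimates of the same kind underlie the related work of Luo and Wei on sums of theta functions \cite{LuoWei22} and of B\'etermin, Faulhuber and Steinerberger on the polarization problem \cite{BFS21}.

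We avoid these estimates by comparing $\L$ with two lattices whose volumes need not be 1. Keep the angle between $v_1$ and $v_2$, and give both vectors either the length $|v_1|$ or the length $|v_2|$. Our first main lemma bounds $\theta^\pm_\L$ by the geometric mean of the values at the two resulting rhombic lattices. Our second main lemma allows us to replace each of them by the hexagonal lattice of the same volume. The two volumes have product 1, and concavity brings us back to $\A$.

To our knowledge, the reduction to rhombic lattices is new for this problem. It rests on the standard power series proof that the Gaussian kernel is positive definite, and it is in the spirit of reflection positivity \cite{FILS78}. The two auxiliary results in Section \ref{sec_aux} are known. We prove them in full, so that the only facts about theta functions taken from the literature are Poisson summation and Jacobi's product formula.

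\subsection{Preliminaries and Notation}

For $t>0$, the Jacobi theta nulls are
\[
	\theta_2(t)=\sum_{k\in\Z}e^{-\pi t\left(k+\frac12\right)^2},\qquad
	\theta_3(t)=\sum_{k\in\Z}e^{-\pi tk^2},\qquad
	\theta_4(t)=\sum_{k\in\Z}(-1)^ke^{-\pi tk^2}.
\]
They satisfy the classical identities \cite[Chap.~XXI]{WhiWat27}
\begin{equation}\label{eq_jacobi}
	\theta_3(t)=t^{-1/2}\,\theta_3(1/t),\qquad \theta_2(t)=t^{-1/2}\,\theta_4(1/t)
\end{equation}
and
\begin{equation}\label{eq_product}
	\theta_4(t)=\prod_{k\ge1}\big(1-e^{-2k\pi t}\big)\big(1-e^{-(2k-1)\pi t}\big)^2.
\end{equation}
In particular, $0<\theta_4(t)<1$.

The Gram matrix of $q$ has determinant 1, and its inverse is the Gram matrix of the form $(k,l)\mapsto q(l,-k)$. Poisson summation therefore gives
\begin{equation}\label{eq_duality}
	\theta^c_\L(\alpha)=\frac1\alpha\sum_{k,l\in\Z}(-1)^{k+l}e^{-\frac\pi\alpha q(l,-k)}=\frac1\alpha\,\theta^\pm_\L\left(\frac1\alpha\right).
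\end{equation}

We use polar coordinates $x+iy=re^{i\varphi}$, with $r>0$ and $0<\varphi<\pi$. Thus $r=|v_2|/|v_1|$, the angle between $v_1$ and $v_2$ is $\varphi$, and
\begin{equation}\label{eq_polar}
	q(k,l)=\frac{r^{-1}k^2+2kl\cos\varphi+r\,l^2}{\sin\varphi}.
\end{equation}
For $r=1$ the basis spans a rhombus. We denote the alternating theta function in this case by
\[
	R_\varphi(a)=\sum_{k,l\in\Z}(-1)^{k+l}e^{-\frac{\pi a}{\sin\varphi}\left(k^2+2kl\cos\varphi+l^2\right)},\qquad a>0,
\]
so that $R_{\pi/3}=\theta^\pm_{\A}$.

\section{Auxiliary Technical Results}\label{sec_aux}

The first lemma is due to Faulhuber and Steinerberger \cite{FauSte17}. We follow their proof, except that a shorter argument replaces their term-by-term estimates for $\theta_3$.

\begin{lemma}[Faulhuber, Steinerberger]\label{lem_convex}
	Fix $t>0$ and set $P_j(t,r)=\theta_j(tr)\,\theta_j(t/r)$. As a function of $r\in[1,\infty)$, the product $P_3(t,r)$ is strictly increasing, while $P_2(t,r)$ and $P_4(t,r)$ are strictly decreasing.
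\end{lemma}

\begin{proof}
	Let $g_j(s)=\log\theta_j(e^s)$. Since
	\[
		\frac{\partial}{\partial h}\log P_j(e^s,e^h)=g_j'(s+h)-g_j'(s-h),
	\]
	it suffices to show that $g_2$ and $g_4$ are strictly concave and that $g_3$ is strictly convex.

	By \eqref{eq_product}, $g_4$ is a convergent sum of functions $s\mapsto\log(1-\exp(-ce^s))$ with $c>0$. The derivative of such a function is $u/(e^u-1)$ with $u=ce^s$, which is strictly decreasing. Hence $g_4$ is strictly concave. By \eqref{eq_jacobi}, so is $g_2(s)=g_4(-s)-s/2$.

	Also by \eqref{eq_jacobi}, $g_3''$ is even, so we only need to consider $s\ge0$. Put
	\[
		u_k=\pi k^2e^s,\qquad S_n=\sum_{k\ne0}u_k^n\,e^{-u_k},\qquad \theta=\theta_3(e^s)=1+S_0.
	\]
	Differentiation in $s$ gives $S_0'=-S_1$ and $S_1'=S_1-S_2$, and therefore
	\[
		\theta^2g_3''=(1+S_0)(S_2-S_1)-S_1^2=(S_0S_2-S_1^2)+(S_2-\theta S_1).
	\]
	On the right, the first bracket is non-negative by the Cauchy--Schwarz inequality. The second is positive, because $u_k\ge\pi$ for $k \neq 0$ implies $S_2\ge\pi S_1$, whereas $\theta\le1+\int_\R e^{-\pi v^2}\,dv=2<\pi$.
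\end{proof}

The second lemma is the Poisson dual of a formula in \cite[proof of Lemma~4.1]{BetFau23}.

\begin{lemma}\label{lem_hex}
	For $a>0$ we have $\theta^\pm_{\A}(a)=\theta_4\big(\tfrac{2a}{\sqrt3}\big)\,\theta_4\big(2\sqrt3\,a\big)$.
\end{lemma}

\begin{proof}
	Completing the square gives
	\[
		\theta^\pm_{\A}(a)=\sum_{k,l\in\Z}(-1)^{k+l}e^{-\frac{2\pi a}{\sqrt3}\left(\left(k+\frac l2\right)^2+3\left(\frac l2\right)^2\right)}.
	\]
	For odd $l$, the substitution $k\mapsto-k-l$ preserves the exponent and reverses the sign, so the sum over $k$ vanishes. For $l=2n$, put $m=k+n$. The term becomes $(-1)^{m+n}e^{-\frac{2\pi a}{\sqrt3}(m^2+3n^2)}$, and summing over $m,n\in\Z$ yields the product.
\end{proof}

\section{The first main lemma}\label{sec_main1}

We first keep the angle fixed and make the lengths of the basis vectors equal.

\begin{lemma}[First Main Lemma]\label{lem_main1}
	Let $\L$ have parameters $x+iy=re^{i\varphi}$. Then $R_\varphi(a)\ge0$ for all $a>0$, and
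	\[
		\theta^\pm_\L(\alpha)\le\sqrt{R_\varphi(\alpha/r)\,R_\varphi(\alpha r)}\qquad\text{for all }\alpha>0.
	\]
\end{lemma}

\begin{proof}
	For $a,b>0$ define
	\[
		K(a,b)=\sum_{k,l\in\Z}(-1)^{k+l}\,e^{-\frac{\pi ak^2}{\sin\varphi}}\,e^{-\frac{\pi bl^2}{\sin\varphi}}\,e^{-2\pi\sqrt{ab}\,kl\cot\varphi}.
	\]
	Then $K(a,a)=R_\varphi(a)$ and, by \eqref{eq_polar}, $K(\alpha/r,\alpha r)=\theta^\pm_\L(\alpha)$. Expand the last exponential into its power series. The resulting triple series converges absolutely, since $2\sqrt{ab}\,|kl|\le ak^2+bl^2$ and $|\cos\varphi|<1$. Summing over $k$ and $l$ first, we obtain
	\[
		K(a,b)=\sum_{n\ge0}\frac{(-2\pi\cot\varphi)^n}{n!}\,M_n(a)\,M_n(b),
		\qquad
		M_n(a)=\sum_{k\in\Z}(-1)^k\big(\sqrt a\,k\big)^ne^{-\frac{\pi ak^2}{\sin\varphi}},
	\]
	where $0^0=1$. For odd $n$, the terms $k$ and $-k$ cancel, so $M_n=0$. For even $n$, the coefficient $(-2\pi\cot\varphi)^n/n!$ is non-negative. Hence $K(a,a)\ge0$, and the Cauchy--Schwarz inequality gives $K(a,b)\le\sqrt{K(a,a)\,K(b,b)}$. Now take $a=\alpha/r$ and $b=\alpha r$.
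\end{proof}

\section{The second main lemma}\label{sec_main2}

Next we vary the angle of the rhombus. Its diagonals are orthogonal, which separates the variables and leads to a difference of two products with opposite monotonicity. A similar difference is handled in the same way in \cite{FauSte17}, for Gabor frames of odd redundancy.

\begin{lemma}[Second Main Lemma]\label{lem_main2}
	For every $a>0$, the function $\varphi\mapsto R_\varphi(a)$ is strictly decreasing on $(0,\frac\pi2]$.
\end{lemma}

\begin{proof}
	Put $m=k+l$, $n=k-l$ and $\kappa=\cot\frac\varphi2$. Then
	\[
		\frac{k^2+2kl\cos\varphi+l^2}{\sin\varphi}
		=\frac{1+\cos\varphi}{2\sin\varphi}\,m^2+\frac{1-\cos\varphi}{2\sin\varphi}\,n^2
		=2\kappa\left(\frac m2\right)^2+\frac2\kappa\left(\frac n2\right)^2.
	\]
	The pair $(m,n)$ runs once through all pairs of integers of equal parity. The sign $(-1)^{k+l}$ is $+1$ if both are even and $-1$ if both are odd. Consequently,
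	\[
		R_\varphi(a)=P_3(2a,\kappa)-P_2(2a,\kappa).
	\]
	By Lemma \ref{lem_convex}, the right-hand side is strictly increasing in $\kappa\ge1$. As $\varphi$ increases through $(0,\frac\pi2]$, the number $\kappa$ decreases strictly to 1.
\end{proof}

\section{Proof of Main Result}\label{sec_proof}

By \eqref{eq_duality}, it is enough to treat $\theta^\pm_\L(\alpha)$ for all $\alpha>0$. The substitution $l\mapsto-l$ shows that this function is even in $x$. We may thus assume that $x+iy=re^{i\varphi}$ with $\frac\pi3\le\varphi\le\frac\pi2$. The two main lemmas give
\begin{equation}\label{eq_angle}
	\theta^\pm_\L(\alpha)\le\sqrt{R_\varphi(\alpha/r)\,R_\varphi(\alpha r)}\le\sqrt{\theta^\pm_{\A}(\alpha/r)\,\theta^\pm_{\A}(\alpha r)}.
\end{equation}
If $\varphi\ne\frac\pi3$, then $0\le R_\varphi<R_{\pi/3}=\theta^\pm_{\A}$, and the second inequality is strict.

By Lemma \ref{lem_hex}, Lemma \ref{lem_convex} and the symmetry $P_4(t,r)=P_4(t,1/r)$,
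\begin{equation}\label{eq_ratio}
\begin{aligned}
	\theta^\pm_{\A}(\alpha/r)\,\theta^\pm_{\A}(\alpha r)
	&=P_4\big(\tfrac{2\alpha}{\sqrt3},r\big)\,P_4\big(2\sqrt3\,\alpha,r\big)\\
	&\le P_4\big(\tfrac{2\alpha}{\sqrt3},1\big)\,P_4\big(2\sqrt3\,\alpha,1\big)=\theta^\pm_{\A}(\alpha)^2.
\end{aligned}
\end{equation}
All factors are positive, so this inequality is strict if $r\ne1$.

Together, \eqref{eq_angle} and \eqref{eq_ratio} show that $\theta^\pm_\L(\alpha)\le\theta^\pm_{\A}(\alpha)$. Equality forces $\varphi=\frac\pi3$ and $r=1$, that is, $(x,y)=(\frac12,\frac{\sqrt3}2)$, where it clearly holds. This proves Theorem \ref{thm_main}. \qed

\medskip

We remark that $\Sigma$ cannot be replaced by a wider sector. For $r=1$ and $\varphi<\frac\pi3$, Lemma \ref{lem_main2} gives $\theta^\pm_\L(\alpha)>\theta^\pm_{\A}(\alpha)$ for every $\alpha>0$, and the case $\varphi>\frac{2\pi}3$ is symmetric.

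\section{Universal Optimality of the Hexagonal Lattice}\label{sec_univ}

For completeness, we derive Corollary \ref{cor_cm} by the usual argument \cite{Bet16, BetFau23}. By Bernstein's theorem \cite{Ber29}, a completely monotone function has the form
\[
	f(u)=\int_{[0,\infty)}e^{-\pi\alpha u}\,d\mu(\alpha)
\]
with a non-negative Borel measure $\mu$. In our case $\mu\ne0$, and $\mu(\{0\})=0$ because $f$ vanishes at infinity. The decay of $f$ makes both lattice sums absolutely convergent, so Fubini's theorem yields
\[
	E^c_f[\L]=\int_{(0,\infty)}\theta^c_\L(\alpha)\,d\mu(\alpha)
	\qquad\text{and}\qquad
	E^\pm_f[\L]=\int_{(0,\infty)}\left(\theta^\pm_\L(\alpha)-1\right)d\mu(\alpha).
\]
Integrating the inequalities of Theorem \ref{thm_main} gives the comparison with $\A$ and its cases of equality. Finally, $\theta^\pm_{\A}<1$ by Lemma \ref{lem_hex} and \eqref{eq_product}, and hence $E^\pm_f[\A]<0$. \qed

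\begin{thebibliography}{99}

\bibitem{Ber29}
S.~Bernstein.
\newblock Sur les fonctions absolument monotones.
\newblock {\em Acta Math.}, 52:1--66, 1929.

\bibitem{Bet16}
L.~B\'etermin.
\newblock Two-dimensional theta functions and crystallization among Bravais lattices.
\newblock {\em SIAM J. Math. Anal.}, 48(5):3236--3269, 2016.

\bibitem{BetFau23}
L.~B\'etermin and M.~Faulhuber.
\newblock Maximal theta functions -- Universal optimality of the hexagonal lattice for Madelung-like lattice energies.
\newblock {\em J. Anal. Math.}, 149:307--341, 2023. Numbering as in arXiv:2007.15977.

\bibitem{BFS21}
L.~B\'etermin, M.~Faulhuber, and S.~Steinerberger.
\newblock A variational principle for Gaussian lattice sums.
\newblock arXiv:2110.06008, 2021.

\bibitem{CohKum07}
H.~Cohn and A.~Kumar.
\newblock Universally optimal distribution of points on spheres.
\newblock {\em J. Amer. Math. Soc.}, 20(1):99--148, 2007.

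\bibitem{CKMRV22}
H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko, and M.~Viazovska.
\newblock Universal optimality of the $E_8$ and Leech lattices and interpolation formulas.
\newblock {\em Ann. of Math.}, 196(3):983--1082, 2022.

\bibitem{ConSlo98}
J.~H. Conway and N.~J.~A. Sloane.
\newblock {\em Sphere Packings, Lattices and Groups}.
\newblock Springer, third edition, 1999.

\bibitem{FauPet26}
M.~Faulhuber and P.~Petersen.
\newblock Uniqueness of the hexagonal lattice's universal optimality.
\newblock arXiv:2611.06278, 2026.

\bibitem{FauSte17}
M.~Faulhuber and S.~Steinerberger.
\newblock Optimal Gabor frame bounds for separable lattices and estimates for Jacobi theta functions.
\newblock {\em J. Math. Anal. Appl.}, 445(1):407--422, 2017.

\bibitem{FILS78}
J.~Fr\"ohlich, R.~Israel, E.~H. Lieb, and B.~Simon.
\newblock Phase transitions and reflection positivity. I. General theory and long range lattice models.
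\newblock {\em Comm. Math. Phys.}, 62(1):1--34, 1978.

\bibitem{LuoWei22}
S.~Luo and J.~Wei.
\newblock On minima of sum of theta functions and application to Mueller--Ho conjecture.
\newblock {\em Arch. Ration. Mech. Anal.}, 243:139--199, 2022.

\bibitem{Mon88}
H.~L. Montgomery.
\newblock Minimal theta functions.
\newblock {\em Glasgow Math. J.}, 30(1):75--85, 1988.

\bibitem{OpenAI26}
OpenAI.
\newblock Universal optimality of the triangular lattice.
\newblock Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{Ser73}
J.-P. Serre.
\newblock {\em A Course in Arithmetic}.
\newblock Springer, 1973.

\bibitem{WhiWat27}
E.~T. Whittaker and G.~N. Watson.
\newblock {\em A Course of Modern Analysis}.
\newblock Cambridge University Press, fourth edition, 1927.

\end{thebibliography}

\end{document}
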